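\documentclass[preprint,amsmath,amssymb,aps,pra]{revtex4-1}

\begin{document}

\title{Autoionizing Resonances in Chaotic Fields of Arbitrary Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Intensity fluctuations make both the Rabi frequency and the direct ionization width of a driven autoionizing resonance random. The averaged equations in use for this problem require a weak field or a short coherence time. We obtain the averaged yield without either restriction, for any pulse envelope and spectrum of a chaotic field. It is the limit of a hierarchy of deterministic equations, whose truncation error we prove to decrease geometrically, with explicit constants. For long narrow-band pulses we also derive the profile in closed form. The residual population decays at a rate proportional to the square root of the product of intensity and bandwidth. On one entire side of the Fano zero this rate is set by population trapping, which removes the Fano peak. The minimum stays at the Fano zero at every intensity, with a rate proportional to the power $3/4$ of the bandwidth. In this regime the decorrelation approximation misplaces the minimum and errs in the rate by an unbounded factor.
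\end{abstract}

\maketitle

\section{Introduction}

An atom irradiated near an autoionizing (AI) resonance can reach the continuum directly or through a quasi-bound state. In a weak monochromatic field the two amplitudes interfere to give the Fano profile \cite{fano}. In a strong one the minimum of the profile moves with the intensity, and at that minimum one dressed state does not decay, so that population is trapped \cite{lz,re}. Free electron lasers (FEL) have brought strong driving of the 2s2p resonance of Helium into the laboratory \cite{ott}. Their radiation, however, is usually chaotic, with intensity fluctuations as large as the mean.

Mouloudakis and Lambropoulos \cite{ml,ml2} calculated the profile in a fluctuating field by decorrelating the atom from the field. This is exact for phase diffusion. For a chaotic field it is an approximation (DA) limited to weak or moderate driving, and they left the strong chaotic field as an open problem. The furthest advance known to us is the cumulant expansion of Katravulapally and Nikolopoulos \cite{kn}, which includes the intensity autocorrelation function. It is truncated at second order, and requires a coherence time shorter than both the AI lifetime and the direct ionization time. Exact averages are available when the chaotic component is white noise \cite{doan}. Otherwise one samples random pulses, as in \cite{kn,nl}, which leaves a statistical error and gives no formula for the profile.

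For bound states, expansions in the eigenfunctions of the noise and the associated continued fractions were developed by Zoller and by Georges and Lambropoulos \cite{zoller,gl}, with later extensions \cite{zas,kofman,sg}. We borrow that idea. The convergence of related hierarchies has recently been analyzed for systems coupled linearly to a Gaussian bath \cite{vadimov,cai}. There the coupling between levels $n$ and $n+1$ of the hierarchy grows as $\sqrt n$. In our problem the fluctuating ionization width makes it grow as $n$, as fast as the damping, and a different argument is needed.

We present two results. The first is the solution of the chaotic-field problem at arbitrary intensity, bandwidth and pulse shape, with the error bounds (\ref{bound1}) and (\ref{bound2}). The second is the profile under time saturation in a narrow-band field, Eqs.~(\ref{calF})--(\ref{finite}). To our knowledge both are new. The proofs are completed in the appendices.

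\section{Theoretical Formulation}

We adopt the atomic model of \cite{ml}. The ground state $|1\rangle$ is coupled to an AI state $|2\rangle$ of width $\Gamma$ and asymmetry parameter $q\neq0$. The detuning is $\Delta=\varepsilon\Gamma/2$. We normalize the complex field envelope $a(t)$ so that the direct ionization width is $\gamma(t)=|a(t)|^2$, and the Rabi frequency is then $\Omega=q\sqrt\Gamma a/2$. With $p=(1+iq)/2$, the amplitudes in a single shot obey $\dot c=Ac$, where
\begin{equation}
A=\begin{pmatrix}-|a|^2/2&-p\sqrt\Gamma a^*\\-p\sqrt\Gamma a&i\Delta-\Gamma/2\end{pmatrix}
=-iH-\tfrac12\ell^\dagger\ell ,
\label{A}
\end{equation}
\[
H=-\Delta|2\rangle\langle2|+\Omega|2\rangle\langle1|+\Omega^*|1\rangle\langle2|,
\qquad \ell=a\langle1|+\sqrt\Gamma\langle2| .
\]
The matrix $\sigma=cc^\dagger$ satisfies Eqs.~(1)--(3) of \cite{ml}, with the phase of the field kept explicit. In terms of the ionization amplitude $b=\ell c=ac_1+\sqrt\Gamma c_2$,
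\begin{equation}
\partial_t|c|^2=-|b|^2 ,
\label{loss}
\end{equation}
so the propagator $U$ has norm at most one. The atom starts in $|1\rangle$ and the pulse occupies $[0,T]$. Once the AI state has decayed, the averaged yield is $P_{ion}=1-\langle\sigma_{11}(T)\rangle$.

Consider first chaotic fields of the form
\begin{equation}
a(t)=\sum_{j=1}^M h_j(t)z_j(t),\qquad
\langle z_j(t)z_k^*(t')\rangle=\delta_{jk}e^{-\gamma_j|t-t'|/2}.
\label{field}
\end{equation}
The $z_j$ are independent circular complex Gaussian processes with $\gamma_j\geq0$, and the $h_j$ are arbitrary continuous complex functions. The Markovian model of \cite{ml} is $M=1$, $\gamma_1=\gamma_L$. We define
\[
\bar\gamma(t)=\langle|a(t)|^2\rangle,\quad
\bar\Omega=\tfrac12\sqrt{(1+q^2)\Gamma\bar\gamma},\quad
\Phi=\int_0^T\bar\gamma\,dt,\quad
\Theta=\int_0^T\bar\Omega\,dt .
\]
Thus $\Phi$ measures the fluence and $\Theta$ the pulse area.

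The generator $\mathcal L$ of the Markov process $(z_j)$ is diagonal in the complex Hermite polynomials. A polynomial of degree $n_j$ in $(z_j,z_j^*)$ has eigenvalue $-\sum_jn_j\gamma_j/2$. Let $\Pi_N$ be the orthogonal projection on total degree at most $N$, and let the $2\times2$ matrix polynomial $R(z,t)$ solve
\begin{equation}
\partial_tR=\mathcal LR+\Pi_N(AR+RA^\dagger),\qquad R(z,0)=|1\rangle\langle1| .
\label{hier}
\end{equation}
This is a finite system of ordinary differential equations. It is stable for every $N$, because $\mathcal L\leq0$ and $A+A^\dagger\leq0$ imply that $\|R\|^2=\langle{\rm Tr}\,R^\dagger R\rangle$ cannot increase.

Put $P_N=1-\langle R_{11}(T)\rangle$. We prove in Appendix A that, for all parameters and all $N\geq1$,
\begin{equation}
|P_{ion}-P_N|\leq5(N+2)\Big(\Theta+\frac\Phi2\Big)
\exp\Big[-\frac{N}{2(1+\Phi+\Theta^2)}\Big].
\label{bound1}
\end{equation}
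The right side does not depend on the detuning, the bandwidths or $M$. If $\gamma_{\min}=\min_j\gamma_j$ is positive, we also have
\begin{equation}
|P_{ion}-P_N|\leq(N+2)\Big(\Theta+\frac\Phi2\Big)e^{-\theta_0(N-N_0)},
\label{bound2}
\end{equation}
\[
\sinh^2\theta_0=\frac{\gamma_{\min}}{8\max_t\bar\gamma},\qquad
N_0=4+\frac{4(1+q^2)\Gamma}{\gamma_{\min}} .
\]
Here the exponent does not depend on the pulse duration.

For the Markovian field $a=\sqrt{\bar\gamma(t)}\,z(t)$, phase symmetry reduces $R$ to Laguerre series in $x=|z|^2$:
\[
R_{11}=\sum_nu_nL_n(x),\quad R_{22}=\sum_nv_nL_n(x),\quad
R_{21}=\sum_n\frac{w_n\,zL_n^1(x)}{\sqrt{n+1}} .
\]
Using $L_n=L_n^1-L_{n-1}^1$ and $xL_n^1=(n+1)(L_n-L_{n+1})$, and writing $s_n=\sqrt{n+1}\,w_n-\sqrt n\,w_{n-1}$, we obtain
\begin{subequations}\label{lag}
\begin{align}
\dot u_n={}&-n\gamma_Lu_n-\bar\gamma\big[(2n+1)u_n-(n+1)u_{n+1}-nu_{n-1}\big]
-2\sqrt{\Gamma\bar\gamma}\,{\rm Re}(ps_n),\\
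\dot v_n={}&-(\Gamma+n\gamma_L)v_n-2\sqrt{\Gamma\bar\gamma}\,{\rm Re}(p^*s_n),\\
\dot w_n={}&\big[i\Delta-\tfrac12\Gamma-(n+\tfrac12)\gamma_L\big]w_n
-\tfrac12\bar\gamma\sqrt{n+1}\,(s_n-s_{n+1})\nonumber\\
&-\sqrt{(n+1)\Gamma\bar\gamma}\,\big[p(u_n-u_{n+1})+p^*(v_n-v_{n+1})\big].
\end{align}
\end{subequations}
Initially $u_0=1$ and all other coefficients vanish. Setting $u_n=v_n=w_n=0$ for $n>m$ is the truncation $N=2m+1$, and $P_N=1-u_0(T)$. The lowest member, $m=0$, gives the decorrelated equations, except that direct ionization damps the coherence at the rate $\bar\gamma$ instead of $\bar\gamma/2$.

To reach fields not of the form (\ref{field}), we compare two shots $a$ and $a'$ through
\[
U-U'=\int_0^TU(T,t)(A-A')U'(t,0)\,dt .
\]
We take a matrix element between unit vectors $\chi$ and $c$, and insert $\ell^\dagger\ell-\ell'^\dagger\ell'=\ell^\dagger(\ell-\ell')+(\ell-\ell')^\dagger\ell'$. By Eq.~(\ref{loss}) and its adjoint, the time integrals of $|\ell'U'(t,0)c|^2$ and $|\ell U(T,t)^\dagger\chi|^2$ are at most one. The Cauchy--Schwarz inequality then gives, at any intensity,
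\begin{equation}
\|U-U'\|\leq\frac{|q|\sqrt\Gamma}{2}\int_0^T|a-a'|\,dt+\Big(\int_0^T|a-a'|^2dt\Big)^{1/2}.
\label{lip}
\end{equation}
Now let $a$ and $a'$ be the same envelope multiplied by stationary chaotic processes with normalized spectra $J$ and $J'$. If both are generated from one white noise, then $\langle|a-a'|^2\rangle=\bar\gamma\int(\sqrt J-\sqrt{J'})^2d\omega$, and hence
\begin{equation}
|P_{ion}-P'_{ion}|\leq2(\Theta+\sqrt\Phi)\Big[\int(\sqrt J-\sqrt{J'})^2d\omega\Big]^{1/2}.
\label{spec}
\end{equation}
The last integral is at most $\int|J-J'|d\omega$, which can be made arbitrarily small with $J'$ a finite mixture of shifted Lorentzians. Such a field has the form (\ref{field}). Equations (\ref{bound1}) and (\ref{spec}) therefore determine the yield to any prescribed accuracy for every spectrum, including the Gaussian spectrum of an FEL. Any other continuous correlation function is covered by Eq.~(\ref{lip}) and a truncated Karhunen--Lo\`eve expansion, which is the case $\gamma_j=0$.

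\section{Results and Discussion}

For Helium 2s2p ${}^1P$ we take $q=-2.79$, $\Gamma=1.37\times10^{-3}$ a.u., $\gamma_L=0.0018$ a.u. and a square pulse of 120 fs, as in \cite{ml}. We choose $\bar\gamma=2\Gamma$. Then $\bar\Omega\simeq2.1\Gamma$ and $\bar\gamma>\gamma_L$, outside the stated ranges of both the DA and the cumulant expansion. In Eq.~(\ref{bound2}) we have $\theta_0\simeq0.283$, $N_0\simeq30.7$ and $\Theta+\Phi/2\simeq21.0$. At $N=109$ the bound is below $10^{-6}$, so 220 real linear equations are guaranteed to give that accuracy at every detuning.

We turn to the profile under time saturation. The yield is then close to one, and the structure of the resonance is carried by the residual population $1-P_{ion}$. This is dominated by the shots in which the atom decays most slowly. To identify them, we rewrite the equations of motion as
\begin{equation}
\dot c_1=\tfrac{iq}2|a|^2c_1-pa^*b,\qquad
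\dot c_2=\tfrac{iq}2\gamma_*c_2-p\sqrt\Gamma\,b,\qquad
\gamma_*=\Gamma\Big(1+\frac\varepsilon q\Big).
\label{bform}
\end{equation}
For constant $a\neq0$, a solution with $b\equiv0$ has a fixed nonzero ratio $c_2/c_1$, which is possible exactly when $|a|^2=\gamma_*$. This is the trapping condition of \cite{lz,re}. The set $Z$ of fields that admit a stable state thus consists of the origin and, if $\gamma_*>0$, the circle $|a|^2=\gamma_*$. A coherent field meets the trapping condition at one detuning. A chaotic field can meet it on the whole half-line $\varepsilon/q>-1$.

Let $r(a)$ be the decay rate of the longer-lived dressed state near $Z$. For a normalized eigenvector of $A$ with eigenvalue $\lambda$, we have $r=|b|^2$, and Eq.~(\ref{bform}) gives
\[
(\lambda+\gamma/2+p\Gamma)\,b=\tfrac{iq}2(\gamma_*-\gamma)\sqrt\Gamma\,c_2 .
\]
On $Z$, $\lambda=iq\gamma/2$ and the factor on the left equals $p(\gamma+\Gamma)$. Near the origin $|c_2|^2\simeq(1+q^2)\gamma/[(1+\varepsilon^2)\Gamma]$, and on the circle $|c_2|^2=\gamma_*/(\Gamma+\gamma_*)$. To leading order, therefore,
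\begin{equation}
r(a)\simeq\begin{cases}
F|a|^2&\text{near the origin, }\gamma_*\neq0,\\
4\mathcal F(|a|-\sqrt{\gamma_*})^2&\text{near the circle, }\gamma_*>0,\\
\kappa|a|^6&\text{near the origin, }\gamma_*=0.
\end{cases}
\label{wells}
\end{equation}
Here $F=(q+\varepsilon)^2/(1+\varepsilon^2)$ is the Fano profile, $\kappa=q^2/[(1+q^2)\Gamma^2]$, and
\begin{equation}
\mathcal F(\varepsilon)=\begin{cases}
\dfrac{(q+\varepsilon)^2}{1+\varepsilon^2},&\varepsilon/q\leq-1,\\[3mm]
\dfrac{(q+\varepsilon)^2}{(1+q^2)(2+\varepsilon/q)^3},&\varepsilon/q\geq-1 .
\end{cases}
\label{calF}
\end{equation}
For $\varepsilon/q>-1$ the cube exceeds both $1$ and $\varepsilon^2/q^2$, so that $\mathcal F<F$ whenever the circle exists.

A narrow-band field diffuses slowly in the complex plane, and the atom survives while the field stays in one of the wells (\ref{wells}). Appendices B and C turn this picture into a proof of the following laws.

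Let the field be Markovian, with $\sqrt{\bar\gamma(t)}=f(t/T)$, where $f$ is continuously differentiable on $[0,1]$ and positive in its interior. Then
\begin{subequations}\label{law}
\begin{align}
-\ln(1-P_{ion})&\simeq\sqrt{\gamma_L\mathcal F(\varepsilon)}\int_0^T\sqrt{\bar\gamma(t)}\,dt,
&&\varepsilon\neq-q,\\
-\ln(1-P_{ion})&\simeq e_6\,\kappa^{1/4}\int_0^T\big[\gamma_L\bar\gamma(t)/4\big]^{3/4}dt,
&&\varepsilon=-q,
\end{align}
\end{subequations}
where $e_6$ is the lowest eigenvalue of $-\nabla^2+|y|^6$ in the plane. The precise meaning is that the upper and lower limits of the ratio of the two sides as $T\to\infty$ both tend to one as $\gamma_L\to0$. The intensity is fixed and arbitrary.

For a square pulse we also obtain the prefactor, and the spectrum need not be Lorentzian. Let the field be stationary and chaotic, with a symmetric spectrum. Let $\Gamma T\to\infty$ at fixed $\bar\gamma$ and $\varepsilon$, with the bandwidth decreasing so that
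\begin{equation}
\langle|a(t)-a(t')|^2\rangle\leq C_0|t-t'|/T^2
\label{hyp}
\end{equation}
on $[0,T]$ for a fixed $C_0$. Let $K$ be the covariance operator, on $[0,T]$, of the field minus its time average, and put $\mathcal D(s)=\det(1+sK)$. Then, with a ratio tending to one,
\begin{equation}
1-P_{ion}\simeq\begin{cases}
\dfrac1{\bar\gamma\mathcal FT\,\mathcal D(\mathcal F)},&\gamma_*<0,\\[4mm]
\dfrac1{\bar\gamma(\kappa T)^{1/3}}\displaystyle\int_0^\infty e^{-x^3}dx,&\gamma_*=0,\\[4mm]
\Big(\dfrac\Gamma{\Gamma+\gamma_*}\Big)^2\dfrac{e^{-\gamma_*/\bar\gamma}}{\bar\gamma}
\sqrt{\dfrac{\pi\gamma_*}{\mathcal FT\,\mathcal D(4\mathcal F)}},&\gamma_*>0 .
\end{cases}
\label{finite}
\end{equation}
For a Lorentzian spectrum, Eq.~(\ref{hyp}) means that $\bar\gamma\gamma_LT^2$ is bounded. In the limit, $K$ is $\bar\gamma\gamma_L$ times the Neumann Green function of $-d^2/dt^2$, with eigenvalues $\bar\gamma\gamma_LT^2/(\pi n)^2$. For the Gaussian correlation $\exp[-(t-t')^2/2\tau_c^2]$, $K$ becomes the rank-one kernel $\bar\gamma(t-T/2)(t'-T/2)/\tau_c^2$. The two determinants are, respectively,
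\begin{equation}
\mathcal D(s)=\frac{\sinh(T\sqrt{s\bar\gamma\gamma_L})}{T\sqrt{s\bar\gamma\gamma_L}},
\qquad
\mathcal D(s)=1+\frac{s\bar\gamma T^3}{12\tau_c^2}.
\end{equation}
With the first of these, Eq.~(\ref{finite}) passes from a power law to the exponential of Eq.~(\ref{law}a), on both sides of the Fano zero.

The branch $\gamma_*<0$ is what one finds by inserting the Fano rate in the classical average of $\exp(-s\int|a|^2dt)$ \cite{jp}. Rate treatments of that kind have been applied to ionization by chaotic light \cite{ak}. The other two branches cannot be obtained from the Fano rate, and they change the profile in two ways.

First, the Fano peak disappears. In Helium $F$ reaches $8.78$ at $\varepsilon=1/q$, where $\mathcal F$ is only $0.117$. On that whole side of the zero, $\mathcal F$ never exceeds $4q^2/[27(1+q^2)]\simeq0.131$, attained at $\varepsilon=q$. On the other side it rises to one, so the asymmetry is reversed. The factor $e^{-\gamma_*/\bar\gamma}$ in Eq.~(\ref{finite}) shows that this matters in practice only under strong driving.

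Second, the minimum does not move with the intensity. For a square pulse the decay rate is of order $\gamma_L^{3/4}$ at $\varepsilon=-q$, and of order $\gamma_L^{1/2}$ at every other fixed detuning. The DA instead adds $\gamma_L/2$ to the coherence damping of the monochromatic equations. By continuity of their eigenvalues, its rate stays bounded away from zero as $\gamma_L\to0$, except at $\varepsilon=q(\bar\gamma/\Gamma-1)$. There a simple zero eigenvalue is perturbed, and the rate is $O(\gamma_L)$. The DA thus underestimates the rate by an unbounded factor at its own minimum, and overestimates it by an unbounded factor everywhere else.

\section{Closing Remarks}

The model of \cite{ml} can be averaged over a chaotic field of any strength with a guaranteed error. The proof of Eq.~(\ref{bound1}) uses only that $H$ and $\ell$ are affine in $a$ and $a^*$. It therefore applies also to several coupled AI resonances and continua with a generator of the form $-iH-\ell^\dagger\ell/2$, after $\Phi$ and $\Theta$ are multiplied by constants that depend on the coupling matrices.

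The results have limitations. The size of the hierarchy grows quickly with $M$, although the order $N$ does not. The closed forms are asymptotic, and we have not bounded the speed at which they are approached. For bandwidths comparable to $\Gamma$, Eq.~(\ref{lag}) should be used. Equation (\ref{law}) gives only the exponent, and for a smooth turn-on the prefactor of the trapping contribution may be very small, since the field must first reach the circle. Photoionization of the AI state itself, which is absent from the model, would make the trapping imperfect.

\appendix

\section{Truncation Error}

Let $Q=(1-\Pi_N)(AR+RA^\dagger)$ and $G(t)=\langle U(T,t)R(z(t),t)U(T,t)^\dagger\rangle$. Then $G(0)=\langle\sigma(T)\rangle$ and $G(T)=\langle R(T)\rangle$. The process $(z_j)$ run backward in time is Markovian with the same generator, and $U(T,t)$ depends only on times later than $t$. Since $U$ is bounded and $R$ is a polynomial, Dynkin's formula applies:
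\[
-\dot G=\langle U(AR+RA^\dagger+\mathcal LR-\partial_tR)U^\dagger\rangle=\langle UQU^\dagger\rangle .
\]
Hence $|P_{ion}-P_N|\leq\int_0^T\|Q\|dt$.

At each time write $a=\sqrt{\bar\gamma}\,z$. On the Hermite basis, multiplication by $z$ is $\alpha^\dagger+\beta$, where $\alpha$ and $\beta$ are independent boson annihilation operators. They satisfy $\alpha^\dagger\alpha+\beta^\dagger\beta\leq\mathcal N$, with $\mathcal N$ the total degree. Only the part $R_{\rm top}$ of $R$ of degrees $N-1$ and $N$ contributes to $Q$, and only through $\alpha^\dagger$, $\beta^\dagger$ and $\alpha^\dagger\beta^\dagger$. On that subspace the first two have norm at most $\sqrt{N+1}$, and the third at most $(N+2)/2$. Therefore
\begin{equation}
\|Q\|\leq\big[2\bar\Omega\sqrt{N+1}+\tfrac12\bar\gamma(N+2)\big]\|R_{\rm top}\|
\leq(N+2)(\bar\Omega+\tfrac12\bar\gamma)\|R_{\rm top}\| .
\label{Q}
\end{equation}

We estimate $R_{\rm top}$ with an exponential weight, a device familiar from \cite{weights}. For $\theta>0$ put
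\[
W=e^{\theta(\mathcal N+1)}R,\qquad X^2=\frac{(W,(\mathcal N+1)W)}{\|W\|^2},\qquad S=\sinh\theta,
\]
so that $\|R_{\rm top}\|\leq e^{-\theta N}\|W\|$. With $\tilde z=\alpha^\dagger-\beta$, conjugation by the weight sends
\[
z\to z\cosh\theta+S\tilde z,\qquad z^*\to z^*\cosh\theta-S\tilde z^\dagger .
\]
The operator $\tilde z$ is normal, and $z^\dagger z+\tilde z^\dagger\tilde z=2(\alpha\alpha^\dagger+\beta^\dagger\beta)$. Thus $\|\tilde z^\dagger W\|=\|\tilde zW\|\leq\sqrt2X\|W\|$.

Under the conjugation $\ell^\dagger\ell$ becomes $(\ell_0-\ell_1)^\dagger(\ell_0+\ell_1)$. Here $\ell_0$ is $\ell$ with $a$ replaced by $a\cosh\theta$, and $\ell_1=\sqrt{\bar\gamma}S\tilde z\langle1|$. The cross terms are anti-Hermitian, so they do not affect the norm. The term $-\ell^\dagger\ell/2$ therefore contributes to $\partial_t\ln\|W\|$ the amount
\[
\frac{\|\ell_1W\|^2-\|\ell_0W\|^2}{2\|W\|^2}\leq\bar\gamma S^2X^2 .
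\]
The operator $H$ acquires the non-Hermitian part $\frac q2\sqrt{\Gamma\bar\gamma}\,S(\tilde z|2\rangle\langle1|-\tilde z^\dagger|1\rangle\langle2|)$, which contributes at most $\sqrt2\,\bar\Omega SX$. Because $R$ is Hermitian, $RA^\dagger$ contributes the same as $AR$. Altogether,
\begin{equation}
\partial_t\ln\|W\|\leq(\dot\theta+2\bar\gamma S^2)X^2+2\sqrt2\,\bar\Omega SX-\tfrac12\gamma_{\min}(X^2-1).
\label{energy}
\end{equation}

To prove Eq.~(\ref{bound1}), drop the last term and use $2\sqrt2SX\leq2\Theta S^2X^2+1/\Theta$. Choose
\[
\coth\theta(t)=2+2\int_0^t(\bar\gamma+\Theta\bar\Omega)\,dt' .
\]
The terms in $X^2$ cancel, leaving $\partial_t\ln\|W\|\leq\bar\Omega/\Theta$. Since $\|W(0)\|=\sqrt3$, we get $\|W\|\leq\sqrt3\,e<5$. Also $\theta\geq\tanh\theta\geq1/[2(1+\Phi+\Theta^2)]$. Integrating Eq.~(\ref{Q}) gives the result.

To prove Eq.~(\ref{bound2}), take $\theta=\theta_0$. The right side of Eq.~(\ref{energy}) is then at most
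\[
-\tfrac14\gamma_{\min}X^2+\tfrac12\gamma_{\min}+\tfrac12\sqrt{(1+q^2)\Gamma\gamma_{\min}}\,X
\leq-\tfrac18\gamma_{\min}(X^2-N_0).
\]
Jensen's inequality gives $1\geq\|R\|\geq e^{-\theta_0X^2}\|W\|$. Whenever $\|W\|>e^{\theta_0N_0}$, it follows that $X^2>N_0$ and $\|W\|$ decreases. As $\|W(0)\|=e^{\theta_0}$, we have $\|W\|\leq e^{\theta_0N_0}$ at all times, and Eq.~(\ref{Q}) again gives the result.

\section{Single-Shot Estimates}

From here on $\Gamma=1$, and $C$ denotes positive constants independent of the duration and the bandwidth. We fix a small $d>0$ and then a smaller $d_1>0$.

On $Z$ the stable eigenvector is $(1,-a)$. It is annihilated by $\ell$, so it is also an eigenvector of $A^\dagger$ and is orthogonal to the other eigenvector. From the trace of $A$, the other eigenvalue has real part $-(1+|a|^2)/2$. The stable eigenvector thus continues smoothly to $(1,\zeta_0(a))$ near $Z$.

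\emph{Fields near $Z$.} Suppose that on $[0,T_0]$ the field stays within $d$ of $Z$, and changes by at most $\eta\leq d_1$ within any unit time. The ratio $\zeta=c_2/c_1$ obeys
\[
\dot\zeta=-pa+(i\Delta-\tfrac12+\tfrac12|a|^2)\zeta+pa^*\zeta^2 .
\]
The right side vanishes at $\zeta_0(a)$. The real part of its $\zeta$-derivative there is $-(1+|a|^2)/2$ on $Z$, and so is below $-1/4$ in a fixed neighborhood. On $[j,j+1]$ the quantity $x=|\zeta(t)-\zeta_0(a(j))|$ therefore satisfies $\dot x\leq-x/4+C\eta$. Put $\delta(t)=|\zeta(t)-\zeta_0(a(t))|$. If $\delta(0)\leq d_1$, induction on $j$ shows that $\zeta$ never leaves the neighborhood and that
\begin{equation}
\delta(t)\leq C[\delta(0)e^{-t/4}+\eta].
\label{track}
\end{equation}
By Eq.~(\ref{loss}),
\[
(-\partial_t\ln|c|^2)^{1/2}=\frac{|a+\zeta|}{\sqrt{1+|\zeta|^2}}=\sqrt{r(a)}+O(\delta).
\]
With $I=\int_0^{T_0}r(a)\,dt$, the triangle inequality in $L^2$ gives
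\begin{equation}
\Big|\Big(\ln\frac{|c(0)|^2}{|c(T_0)|^2}\Big)^{1/2}-\sqrt I\,\Big|\leq C[\delta(0)+\eta\sqrt{T_0}].
\label{root}
\end{equation}
If $\eta\sqrt{T_0}\leq1$, then for each $0<\vartheta<1$,
\begin{equation}
\frac{|c(T_0)|^2}{|c(0)|^2}\geq C_\vartheta^{-1}e^{-(1+\vartheta)I},\qquad
\|U\|^2\leq C_\vartheta e^{-(1-\vartheta)I}.
\label{near}
\end{equation}
For the second inequality we applied Eq.~(\ref{root}) to the basis $(1,\zeta_0)$, $(1,\zeta_0+d_1)$.

\emph{Fields away from $Z$.} On a unit interval let $a(t)=m(t)a_0+\xi(t)$, with $m>0$, $m(0)=1$, $|\dot m/m|\leq d_1$ and $|\xi|\leq d_1$. If $a_0$ is at least $d/4$ from $Z$, we claim that
\begin{equation}
\|U\|\leq1-1/C
\label{far}
\end{equation}
uniformly in $a_0$. By Eq.~(\ref{lip}) it suffices to treat $\xi=0$.

First let $|a_0|$ be large and $|c(0)|=1$, and write $\|b\|$ for the $L^2$ norm on the interval. By Eq.~(\ref{bform}), $e^{-iq\gamma_*t/2}c_2$ is constant to within $C\|b\|$. The function $u=c_1/a^*$ is $O(1/|a_0|)$ and obeys
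\[
\dot u=-(\dot m/m)u-\tfrac12(b+iqc_2).
\]
Multiplying by $e^{-iq\gamma_*t/2}$ and integrating by parts gives $|c_2|\leq C(\|b\|+1/|a_0|)$. Since $c_1=(b-c_2)/a$,
\[
1-\|b\|^2=|c(1)|^2\leq\int_0^1|c|^2dt\leq C(\|b\|+1/|a_0|)^2 .
\]
So $\|b\|$ is bounded away from zero, which is Eq.~(\ref{far}). For the remaining bounded $a_0$, Eq.~(\ref{lip}) also lets us set $m=1$. Then $\|U\|=1$ would require $b\equiv0$, hence $a_0\in Z$. Compactness makes the bound uniform.

\section{Averages over Narrow-Band Fields}

\emph{Proof of Eq.~(\ref{law}).} Introduce the field and time scales
\[
(a_L,t_L)=(\gamma_L^{1/4},\gamma_L^{-1/2})\ \ \text{if }\gamma_*\neq0,\qquad
(a_L,t_L)=(\gamma_L^{1/8},\gamma_L^{-3/4})\ \ \text{if }\gamma_*=0 .
\]
In both cases $a_L^2=\gamma_Lt_L$. Divide the central part $[\nu T,(1-\nu)T]$ of the pulse into blocks of length $\tau t_L$, with $\tau\geq1$. We shall let $T\to\infty$, then $\gamma_L\to0$, then $\tau\to\infty$, and finally $\vartheta,\nu\to0$.

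In a block starting at $t_0$ we have $a(t_0+t)=m(t)a(t_0)+\xi(t)$, where $\xi$ is independent of the past and $|\dot m/m|\leq\gamma_L$ for large $T$. As $\gamma_L\to0$, $m-1=O(a_L^2)$, and $\xi(t_Ls)/a_L$ converges in law to $fB(s)$. Here $f$ is the local value of the envelope and $B$ is complex Brownian motion with $\langle|B(s)|^2\rangle=s$. By Gaussian tail bounds, the increments of $\xi$ within unit times are all below $\gamma_L^{2/5}$ with probability tending to one. For fields near $Z$ this gives $\eta\sqrt{\tau t_L}\to0$.

Use the coordinate $y=a/a_L$ near the origin and $y=(|a|-\sqrt{\gamma_*})/a_L$ near the circle. If the initial $y$ converges, Eq.~(\ref{wells}) shows that $I$ converges in law to $I_0=\int_0^\tau V(y(s))ds$. The limit $y(s)$ is a Brownian motion with generator $f^2\nabla^2/4$, in two dimensions at the origin and in one at the circle. The potentials $V$ and the lowest eigenvalues of $-f^2\nabla^2/4+V$ are
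\[
F|y|^2:\ f\sqrt F,\qquad
4\mathcal Fy^2:\ f\sqrt{\mathcal F},\qquad
\kappa|y|^6:\ e_6\kappa^{1/4}(f^2/4)^{3/4}.
\]
Let $E(f)$ be the smallest of the eigenvalues for the wells present. These operators have discrete spectrum and a positive ground state. The Feynman--Kac formula \cite{simon} therefore gives $\langle e^{-I_0}\rangle\leq Ce^{-E\tau}$ for every initial $y$. In the well that attains $E$, it also gives $\langle e^{-I_0}1_{|y(\tau)|<1}\rangle\geq C^{-1}e^{-E\tau}$ for $|y(0)|\leq1$. By scaling, $C$ is uniform for $f$ in a compact subset of $(0,\infty)$.

For the upper bound on the residual population, consider any sequence of blocks and initial fields with $\gamma_L\to0$. If the initial distance from $Z$, in units of $a_L$, tends to infinity, then $\|U\|\to0$ in probability by Eqs.~(\ref{near}) and (\ref{far}). Otherwise $y(0)$ and $f$ converge along a subsequence, and we apply Eq.~(\ref{near}) and Jensen's inequality. For small $\gamma_L$ it follows that
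\[
\langle\|U\|^2\rangle\leq C_{\vartheta,\nu}\,e^{-(1-\vartheta)E\tau}
\]
in every block, uniformly in the initial field. These factors multiply by the Markov property. In the wings of the pulse we use $\|U\|\leq1$.

For the lower bound we retain only some shots. In each central block we require that the field begin and end with $|y|<1$ in the well that attains $E$, stay within $d$ of it, and have $\eta\leq2\gamma_L^{2/5}$. Equation (\ref{track}) carries the condition $\delta\leq d_1$ from block to block. By Eq.~(\ref{near}), Jensen's inequality and the Markov property, each block multiplies the average of $|c|^2$ over the retained shots by at least $C_{\vartheta,\nu}^{-1}e^{-(1+\vartheta)E\tau}$.

In the wings, where $a=fz$, we use blocks of length $t_L$. We require $|z|<a_L$ at their ends, $|z|<2a_L$ throughout, and increments of $z$ within unit times below $\gamma_L^{2/5}$. Each block has conditional probability at least $1/C$ and has $I\leq C$. The wings thus cost a factor $\exp(-C\nu T/t_L)$, with $C$ independent of $\nu$. Initially $\delta=O(a_L)$, and at the end $|c_1|^2\geq|c|^2/C$.

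At each of the two junctions we require the field to follow closely a path that passes quickly to the new well and rests there for a long fixed time. The stable states $(1,0)$ and $(1,-a)$ are not orthogonal. By Eq.~(\ref{lip}), this therefore leaves $\delta\leq d_1$ and reduces $|c|^2$ by a bounded factor. The probabilities of the junction events, and of the initial condition on $z$, are bounded below independently of $T$.

The sums over central blocks are Riemann sums. Taking the limits in the stated order, both bounds give
\[
-\frac{t_L}T\ln(1-P_{ion})\to\int_0^1E(f(s))\,ds ,
\]
which is Eq.~(\ref{law}).

\emph{Proof of Eq.~(\ref{finite}).} Let $\bar a$ be the time average of the field. The covariance of $a$ is real and, by Eq.~(\ref{hyp}), equals $\bar\gamma+O(1/T)$. Gaussian regression gives $a(t)=[1+O(1/T)]\bar a+\xi(t)$, where $\xi$ is independent of $\bar a$ and has zero time average. The covariance of $\xi$ differs from $K$ by $O(1/T)$ in trace norm, and ${\rm Tr}\,K\leq C_0$.

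By Eq.~(\ref{hyp}) and Kolmogorov's continuity criterion, the increments of $a$ and $\xi$ are at most $YT^{-1/2}(|t-t'|/T)^{1/3}$, where each moment of $Y$ is bounded uniformly in $T$. Shots with $Y>T^{1/4}$ have probability $O(T^{-2})$ and can be dropped. The others have $|a-\bar a|\leq T^{-1/4}$ and $\eta\sqrt T\leq T^{-1/12}$. By Eq.~(\ref{far}), those with $\bar a$ farther than $d/2$ from $Z$ contribute an exponentially small amount.

In the three cases of Eq.~(\ref{wells}) put, respectively,
\[
\bar a=yT^{-1/2},\qquad \bar a=(\sqrt{\gamma_*}+yT^{-1/2})e^{i\varphi},\qquad \bar a=yT^{-1/6}.
\]
Near the circle, the time average of $|a|$ is $|\bar a|+O(T^{-1/2})$. Jensen's inequality in time then gives $I\geq|y|^2/C-C$ in all three cases. By Eq.~(\ref{near}), dominated convergence applies to the integral over $y$. For bounded $y$ and $Y$, the exponent $I$ equals, up to $o(1)$,
\[
F\Big[|y|^2+\int|\xi|^2dt\Big],\qquad
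4\mathcal F\Big[y^2+\int({\rm Re}\,e^{-i\varphi}\xi)^2dt\Big],\qquad
\kappa|y|^6 .
\]
Use Eq.~(\ref{lip}) on a long fixed initial interval, and Eqs.~(\ref{track}) and (\ref{root}) afterwards. This gives
\[
|c_1(T)|^2=(1+|\bar a|^2)^{-2}e^{-I}+o(1).
\]
The prefactor comes from projecting $|1\rangle$ on the stable state at the start, and projecting back at the end.

The Gaussian average over $\xi$ is $1/\mathcal D(F)$ in the first case. In the second it is $\mathcal D(4\mathcal F)^{-1/2}$, because ${\rm Re}\,e^{-i\varphi}\xi$ is a real process with half the covariance of $\xi$. The determinants are bounded, so the additive errors are also relative errors. The density of $\bar a$ tends to $e^{-|\bar a|^2/\bar\gamma}/\pi\bar\gamma$, and integration over $y$ and $\varphi$ gives Eq.~(\ref{finite}). When the circle exists, the $O(1/T)$ contribution of the origin is negligible beside it.

\end{document}
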